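# One localized orbital per electron for any Fermi sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the occupied states of a one-electron Schrödinger operator are spanned exactly by orthonormal, rapidly decaying orbitals, one per electron. No gap, periodicity, or topological condition is needed. The orbitals have a hierarchy of ranges, and the number with range above $\xi$ is bounded by counting levels near the Fermi energy. For a metal this fraction is $O(1/\xi)$, which is optimal. With $O(1/\xi)$ surplus orbitals per electron, all ranges can be made $O(\xi)$. The short-ranged orbitals can be generated from independent finite clusters.

## 1 Introduction

A real-space basis for the electronic ground state should be *minimal*, *exact*, and *short-ranged*. Andersen, Saha-Dasgupta and Ezhov (2003) showed by examples that third-generation muffin-tin orbitals come close to this for band insulators. One places one orbital per electron, shapes the orbitals by selecting energies, and applies Löwdin orthonormalization. They proposed that energy selection should also give an occupied-only basis for a metal such as Sn. Zurek *et al* (2005) pursued this numerically for Cs, using supercells. Neither work gives a general rule for placing the orbitals, or a bound on their range.

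The rigorous theory deals mainly with *insulators*. Periodic insulators in two and three dimensions have exponentially localized Wannier functions precisely when their Chern numbers vanish (Brouder *et al* 2007, Monaco *et al* 2018). Without periodicity, the corresponding results are due to Nenciu and Nenciu (1998) in one dimension and to Bols (2026) on the square lattice. For Chern bands, Cole and Vanderbilt (2024) localize part of the occupied space in a supercell.

For *metals*, one usually enlarges the space (Souza *et al* 2001, Lin 2017). The strongest theorem we know is that of Cornean *et al* (2019). In a time-reversal symmetric crystal with generic band crossings, the lowest bands are contained in the span of rapidly decaying Wannier functions, with one function per cell more than there are bands. These functions also span the empty parts of the bands.

A different approach removes orbitals *scale by scale*. Wavelets (Meyer 1992) do this for special hopping models (Evenbly and White 2016, Haegeman *et al* 2018). The closest precedent for our construction is the zipper renormalization of Wong *et al* (2022), which repeatedly selects local filled modes and turns them into Wannier functions. It has been developed for translation-invariant lattice models, including Chern insulators and metals (Chan *et al* 2026, Xie *et al* 2026). We know of no proof that such a selection succeeds for a general potential, or of a general bound on what it leaves behind.

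In the present paper we prove that an exact, occupied-only basis of rapidly decaying orbitals always exists, and we find how many of its members must be long-ranged. All constants are independent of the potential and of the size of the system. The orbitals are energy-filtered local functions, like muffin-tin orbitals in spirit, but they are not built from kinked partial waves.

## 2 Ranges, level counts, and energy filters

Let $H=(-i\nabla-\mathbf A)^2+V$ act on a bounded open set in $\mathbb R^d$ with Dirichlet conditions, or on a cubic torus of side $L$. We take $\mathbf A$ locally square integrable, and $V$ locally integrable with a negative part that is infinitesimally form-bounded by $-\Delta$. This covers muffin-tin and Coulomb potentials. The zero of energy is chosen so that $H\ge0$.

The levels are $\varepsilon_i$, with eigenfunctions $\psi_i$. The projector $P$ onto the $N$ levels below $\varepsilon_F=\kappa_F^2>0$ defines the *occupied space*.

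Fix $0<\alpha<2$ and $0<\beta<1$. Constants $C,c>0$ may change from line to line and depend only on $d,\alpha,\beta$. We count levels near the Fermi energy by

$$
n(\ell)=\#\{i:\kappa_F-1/\ell\le\sqrt{\varepsilon_i}<\kappa_F\},\qquad
n_+(\ell)=\#\{i:\kappa_F\le\sqrt{\varepsilon_i}<\kappa_F+2/\ell\},
$$

$$
\bar n(\xi)=\sup_{0<\ell\le\xi}(\ell/\xi)^\alpha\,n(\ell).\tag{1}
$$

Then $\bar n\ge n$, the product $\xi^\alpha\bar n(\xi)$ is non-decreasing, $\bar n(\xi)=N$ for $\xi\le1/\kappa_F$, and $\bar n(\xi)\to0$ as $\xi\to\infty$.

We regard a set of orbitals $w_a$ with centres $x_a$ as an operator $W$ whose columns are the $w_a$. On its space of labels, a function of position acts diagonally, through its values at the centres. For any operator $T$ between label spaces or spaces of wave functions, put

$$
\|T\|_\ell=\sup_\varphi\|e^{\varphi}Te^{-\varphi}\|,\tag{2}
$$

where $\varphi$ runs over the bounded real functions with $|\varphi(x)-\varphi(y)|\le(|x-y|/\ell)^\beta$. This norm is submultiplicative, invariant under taking adjoints, and non-increasing in $\ell$. We write $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ for the Hilbert–Schmidt and trace norms.

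An orthonormal set has *range* $\xi$ if $\|W\|_\xi\le2$. Each member then obeys

$$
\int e^{2(|x-x_a|/\xi)^\beta}|w_a(x)|^2\,dx\le4 ,
$$

and the definition also controls the tails of linear combinations. Our results are the following four.

**1.: One orbital per electron.** *The occupied space has an orthonormal basis $w_1,\dots,w_N$ such that, for every $\xi>0$, deleting at most the last $C\bar n(\xi)$ members leaves a set of range $\xi$. If $H$ is real, the orbitals are real.*

**2.: One common range.** *For every $\xi>0$ there is an orthonormal set of range $C\xi$ whose span contains the occupied space and which has at most $N+C[\bar n(\xi)+n_+(\xi)]$ members.*

**3.: Generation from clusters.** *Cut the system by a randomly shifted grid into cubic clusters of side $b\ge1/\kappa_F$, with $b$ dividing $L$ on a torus. Apply result 1 in each cluster separately, then filter, prune, and orthonormalize as in section 4. With probability at least $1/2$, this gives an orthonormal set of range $C\xi$ in the occupied space of $H$, with at least $N-C[\bar n(\xi)+n_+(\xi)+N\xi/b]$ members.*

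**4.: Optimality.** *For free electrons on a torus and $1/\kappa_F\le\xi\le cL$, consider any set of range $\xi$ whose span lies in, or contains, the occupied space. Its size differs from $N$ by at least $cN/(\kappa_F\xi)$. For the filled lowest Landau level on a torus and $4/\kappa_F\le\xi\le cL$, any set of range $\xi$ in the occupied space misses at least $cN/(\kappa_F\xi)^2$ states.*

A *metal* with bounded density of states has $n(\ell)\le\gamma N/(\kappa_F\ell)$ for lengths up to the size of the system. Taking $\alpha=1$ in result 1 gives

$$
\text{fraction of orbitals with range above }\xi\ \le\ \frac{C\gamma}{\kappa_F\xi}.\tag{3}
$$

By result 4 this order is the best possible. In particular, a minimal occupied-only basis for the electron gas cannot have one common range independent of $L$.

A bound of the form (3) holds for *every* potential at most Fermi levels. Suppose there are $N_0$ levels below $\kappa_0^2$. Apply the Hardy–Littlewood maximal inequality to the counting measure of their square roots. It gives $\sup_\ell \ell\,n(\ell)\le CN_0/(\theta\kappa_0)$ for all $\kappa_F\in(0,\kappa_0)$ outside a set of measure $\theta\kappa_0$.

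For an *insulator* with no $\sqrt{\varepsilon_i}$ within $g$ of $\kappa_F$, the fraction is at most $C(g\xi)^{-\alpha}$ for any $\alpha<2$, whatever the topology. The Landau level shows that result 1 fails for $\alpha>2$.

The proofs use four standard properties of norms such as (2) (compare Jaffard 1990). A *grid of size $\ell$* is a partition into equal cubes $c$ of side between $\ell$ and $2\ell$, or a single cube if $L<\ell$. The indicator of a set $S$ is $1_S$.

**(a)** The three-lines theorem, applied to $e^{z\varphi}Te^{-z\varphi}$, gives

$$\|T\|_{\lambda\ell}\le\|T\|^{1-\theta}\|T\|_\ell^{\theta},\qquad\theta=\lambda^{-\beta},\quad\lambda\ge1 .$$

An orthonormal set with $\|W\|_\ell\le M$ therefore has range $C_M\ell$. If $\|T\|\le q<1$ and $\|T\|_\ell\le M$, then $\|T\|_{\lambda\ell}\le(1+q)/2$ for some $\lambda$ depending on $q$ and $M$. The power series for $(1-T)^{-1}$ and $(1-T)^{-1/2}$ then converge in that norm. In particular, if $\|T\|_\ell\le M$ and $T^\dagger T\ge M^{-2}$, the Löwdin set $T(T^\dagger T)^{-1/2}$ has range $C_M\ell$.

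**(b)** For sets $S,S'$ a distance $r$ apart, the weight $\varphi=(\min\{{\rm dist}(\cdot,S),r\}/\ell)^\beta$ gives

$$\|1_{S'}T1_S\|\le e^{-(r/\ell)^\beta}\|T\|_\ell .$$

Suppose $\|T\|_\ell\le M$ and every block of $T$ on a grid of size $\ell$ has norm at most $\eta$. Taking the geometric mean of the two bounds and summing over blocks (Schur's test) gives $\|T\|\le C\sqrt{M\eta}$.

**(c)** For a Lipschitz function $f$,

$$\|fT-Tf\|\le C\ell\,{\rm Lip}(f)\,\|T\|_\ell .$$

To see this, replace $f$ by its value at the centre of each cube, which changes it by at most $C\ell\,{\rm Lip}(f)$. Then sum the block bounds of (b), each multiplied by $C(\ell+r){\rm Lip}(f)$.

**(d)** If $T$ does not connect points farther apart than $t$, then $\|T\|_\ell\le Ce^{C(t/\ell)^\beta}\|T\|$. Indeed, on a grid of size $t$ each cube is coupled to boundedly many others, and $\varphi$ varies by at most $C(t/\ell)^\beta$ across a coupled pair.

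**Energy filters.** *For all $\kappa,\ell>0$ there is a function $F$ of $H$ with $0\le F\le1$ and $\|F\|_\ell\le C$, equal to $1$ for $\sqrt\varepsilon<\kappa-1/\ell$ and to $0$ for $\sqrt\varepsilon\ge\kappa$.*

We use the wave-equation method of Cheeger *et al* (1982). The quadratic form of $H$ satisfies

$${\rm Re}\langle e^\varphi u,He^{-\varphi}u\rangle=\langle u,Hu\rangle-\|u\nabla\varphi\|^2\ge-\|u\nabla\varphi\|^2 .$$

Hence $\|1_{S'}e^{-tH}1_S\|\le e^{-r^2/4t}$ for sets a distance $r$ apart. For a non-negative self-adjoint operator, this bound is equivalent to $\cos(t\sqrt H)$ not connecting points farther apart than $|t|$ (Sikora 2004).

If $\kappa\ell\le1$, take $F=0$. Otherwise choose an even probability density $\rho$ supported in $[-\frac12,\frac12]$, with $|\hat\rho(s)|\le Ce^{-|s|^{\beta'}}$ for some $\beta<\beta'<1$. Such densities exist (Ingham 1934). Let $G$ be the convolution of the indicator of $[-h,h]$, where $h=\kappa-1/(2\ell)$, with $\ell\rho(\ell\,\cdot)$. Then

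$$
F=G(\sqrt H)=\frac1\pi\int_{-\infty}^\infty\frac{\sin ht}{t}\,\hat\rho(t/\ell)\cos(t\sqrt H)\,dt
$$

has the required values. Split the integral using $\vartheta(t)=(1-|t|/\ell)_+$.

The part with $\vartheta$ is $G$ convolved with a Fejér kernel. It has norm at most 1 and does not connect points farther apart than $\ell$, so (d) bounds it. In the other part $(1-\vartheta)/|t|\le1/\ell$, so (d) bounds it by $C\int|\hat\rho(s)|e^{C|s|^\beta}ds\le C$. ∎

From now on $F_\ell$ is the filter with $\kappa=\kappa_F$. It obeys $0\le F_\ell\le P$ and ${\rm rank}(P-F_\ell)\le n(\ell)$.

## 3 Steps of the construction

At each scale we *cut* the part of the occupied space not yet represented into local pieces, *filter* these in energy, and *prune* near linear dependencies. Sharp spatial cuts of a Fermi sea cost a logarithm of the box size (Landau and Widom 1980). We avoid this by cutting only the remainder. The logarithm is then that of the ratio of successive scales, which stays fixed.

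Call a real function $f$ *$R$-slow* if $|f|\le1$ and ${\rm Lip}(f)\le1/R$. Define the *leakage* of a finite-rank projector $\Pi$ by

$$
\Lambda_f(\Pi)=\|(1-\Pi)f\Pi\|_{\rm HS}^2=\tfrac12\|[\Pi,f]\|_{\rm HS}^2 .
$$

**Step 1: Cutting.** *Let ${\rm rank}\,\Pi\le m$ and $0<\delta\le1/4$, and suppose $\Lambda_f(\Pi)\le\delta m$ for all $R$-slow $f$. Put $e=\delta m(\log1/\delta)^d$. Then there is a set $\Phi$ of $p$ functions with centres such that*

$$
\|\Phi\|_R\le C,\qquad p\ge{\rm rank}\,\Pi-Ce,\qquad\|\Phi^\dagger\Pi\Phi-1\|_{\rm HS}^2\le Ce.\tag{4}
$$

Successive diagonalization of projected coordinates goes back to Kivelson (1982) and Lu *et al* (2022), and a similar splitting is used for almost commuting matrices (Filonov and Kachkovskiy 2010). Here we use bounded coordinates, and a trace-norm estimate replaces any assumption of gaps.

Let $g_i=\sin(x_i/R')$ for $i=1,\dots,d$, with $R'=R$. On a torus, choose $R'\in[R,2R]$ so that $g_i$ is periodic. If $L<2\pi R$, any orthonormal basis of ${\rm ran}\,\Pi$ with a common centre already satisfies (4).

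We make $d$ cuts. In the $i$th, draw $s_i$ uniformly from $[-\frac14,\frac14]$, independently of the earlier draws. Split each current piece $\Pi'$ into the spectral projectors $\Pi'_\pm$ of $T=\Pi'g_i\Pi'$, on ${\rm ran}\,\Pi'$, above and below $s_i$. This produces $2^d$ mutually orthogonal projectors $\Pi_\sigma$, $\sigma\in\{\pm\}^d$, with sum $\Pi$.

*Leakage created by a cut.* Let $f$ be $R$-slow and $Y=\Pi'f\Pi'$. Since $f$ and $g_i$ commute,

$$[T,Y]=\Pi'f(1-\Pi')g_i\Pi'-\Pi'g_i(1-\Pi')f\Pi' ,$$

so that $\nu\equiv\|[T,Y]\|_{\rm tr}\le\Lambda_f(\Pi')+\Lambda_{g_i}(\Pi')$.

Work in an eigenbasis of $T$, with eigenvalues $t_a$. The cut increases the total leakage by the sum of $|Y_{ab}|^2$ over ordered pairs separated by $s_i$. A pair is separated with probability at most $2|t_a-t_b|$. With $Y_\tau=e^{i\tau T}Ye^{-i\tau T}$, the mean increase is therefore at most

$$
2\sum_{a,b}|t_a-t_b||Y_{ab}|^2=\frac2\pi\int_0^\infty\|Y-Y_\tau\|_{\rm HS}^2\,\frac{d\tau}{\tau^2}.
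$$

We have $\|Y-Y_\tau\|_{\rm tr}\le\tau\nu$ and $\|Y-Y_\tau\|\le2\min(\tau,1)$. The squared norm in the integrand is thus bounded by each of $2\nu\tau^2$, $2\nu\tau$, and $4\,{\rm rank}\,\Pi'$. Using these on $(0,1)$, $(1,1/\delta)$, and $(1/\delta,\infty)$ respectively, the integral is at most

$$2\nu(1+\log1/\delta)+4\delta\,{\rm rank}\,\Pi' .$$

Let $\mu_i$ be the supremum, over $R$-slow $f$, of the mean total leakage of the pieces after $i$ cuts. Then $\mu_0\le\delta m$ and $\mu_i\le C\log(1/\delta)\,\mu_{i-1}+C\delta m$. Hence all $\mu_i\le Ce$.

*Location of the pieces.* If $Tu=tu$ with $u\in{\rm ran}\,\Pi'$, then $(g_i-t)u=(1-\Pi')g_iu$. For $u$ in $\Pi'_\pm$ we have $|g_i-t|\ge1/4$ wherever $\pm g_i\le-1/2$. Summing over eigenvectors gives

$$\sum_\pm\|1_{\{\pm g_i\le-1/2\}}\Pi'_\pm\|_{\rm HS}^2\le16\Lambda_{g_i}(\Pi').$$

Let $\Omega_\sigma=\{x:\sigma_ig_i(x)>-1/2\text{ for all }i\}$. Later cuts only subdivide the pieces, so $\sum_\sigma\|(1-1_{\Omega_\sigma})\Pi_\sigma\|_{\rm HS}^2$ has mean at most $Ce$.

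*Separation into boxes.* Each $\Omega_\sigma$ is a union of boxes of diameter at most $CR$, more than $2R$ apart. Call their indicators $1_k$. For independent random signs $\omega_k$, the function

$$f=\sum_k\omega_k\bigl(1-{\rm dist}(x,\text{box }k)/R\bigr)_+$$

is $R$-slow, and $1_k[\Pi_\sigma,f]1_{k'}=(\omega_{k'}-\omega_k)1_k\Pi_\sigma1_{k'}$. Averaging over the signs shows that $\sum_{k\ne k'}\|1_k\Pi_\sigma1_{k'}\|_{\rm HS}^2$ has mean at most $\mu_d$. We can therefore fix the $s_i$ so that $S_\sigma=\sum_k1_k\Pi_\sigma1_k$ satisfies

$$\sum_\sigma\|\Pi_\sigma-S_\sigma\|_{\rm HS}^2\le Ce .$$

Let $Z_\sigma$ be the spectral projector of $S_\sigma$ above $1/2$. It is block diagonal in the boxes. It also minimizes $\|Z-S_\sigma\|_{\rm HS}^2={\rm Tr}\,S_\sigma^2+{\rm Tr}\,Z(1-2S_\sigma)$ over all projectors $Z$. Hence

$$\sum_\sigma\|Z_\sigma-\Pi_\sigma\|_{\rm HS}^2\le Ce.\tag{5}$$

Take for $\Phi$ orthonormal bases of all blocks of all $Z_\sigma$, each centred in its box. Since $\|\Phi\|^2\le2^d$, property (d) gives the first bound in (4). The second follows from (5), because the ranks of two projectors differ by at most their squared Hilbert–Schmidt distance. The blocks of $\Phi^\dagger\Pi\Phi-1$ are $Z_\sigma\Pi Z_{\sigma'}-\delta_{\sigma\sigma'}Z_\sigma$. They vanish when every $Z_\sigma$ is replaced by $\Pi_\sigma$, so (5) also gives the third bound. ∎

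**Step 2: Pruning.** *Let $T$ be a set of $p$ functions with $\|T\|_R\le M$. Its span contains an orthonormal set of range $C_MR$ with at least $p-C_M\|T^\dagger T-1\|_{\rm HS}^2$ members.*

Put $E=T^\dagger T-1$, and group the labels by a grid of size $R$. In each cube $c$, keep the eigenvectors of $1_cE^21_c$ with eigenvalue at most $\eta^2$, and assign them to the centre of the cube. At most $\|E\|_{\rm HS}^2/\eta^2$ directions are discarded.

Let $\iota$ be the isometry whose columns are the vectors kept. By (d), $\|\iota\|_R\le C$. Every block of $\iota^\dagger E\iota$ has norm at most $\eta$. By (b), $\|\iota^\dagger E\iota\|\le1/2$ for a sufficiently small $\eta$ depending on $M$. Now apply Löwdin orthonormalization to $T\iota$ and use (a). ∎

**Step 3: Leakage of the Fermi sea.** *For every $R$-slow $f$, $\Lambda_f(P)\le C\bar n(R)$.*

Write

$$P=(P-F_R)+\sum_{k\ge0}D_k,\qquad D_k=F_{2^{-k}R}-F_{2^{-k-1}R}.$$

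The sum is finite, since $F_\ell=0$ for $\ell\le1/\kappa_F$. The first term contributes at most $2\,n(R)^{1/2}$ to $\|[P,f]\|_{\rm HS}$.

The rank of $D_k$ is at most $n(2^{-k-1}R)\le2^{(k+1)\alpha}\bar n(R)$, and (c) gives $\|[D_k,f]\|\le C2^{-k}$. Hence

$$\|[D_k,f]\|_{\rm HS}\le C\,2^{-k(1-\alpha/2)}\,\bar n(R)^{1/2}.$$

This is summable because $\alpha<2$. ∎

**Step 4: Iteration.** Suppose we have an orthonormal set $W_j$ of range $\ell_j$ in the occupied space. Put

$$Q=W_jW_j^\dagger,\qquad\Pi=P-Q,\qquad m_j={\rm rank}\,\Pi .$$

We start from the empty set, with $\ell_0=1/\kappa_F$ and $m_0=N=\bar n(\ell_0)$. Let $R=K\ell_j$, where $K\ge2$ will be fixed below. Until then, all constants are independent of $K$ and $j$.

The remainder can leak either out of the occupied space or into the orbitals already chosen. Since $\|Q\|_{\ell_j}\le4$, step 3 and (c) give, for $R$-slow $f$,

$$
\Lambda_f(\Pi)=\|(1-P)f\Pi\|_{\rm HS}^2+\|[Q,f]\Pi\|_{\rm HS}^2\le C\bigl[\bar n(R)+K^{-2}m_j\bigr].\tag{6}
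$$

Apply step 1 with $\delta=K^{-2}$ and $m=C[K^2\bar n(R)+m_j]$. Filter the resulting functions by forming

$$T=(1-Q)F_R\Phi=\Pi\Phi-\Pi(P-F_R)\Phi .$$

The first expression shows that $\|T\|_R\le C$. The second shows that the span of $T$ lies exactly in ${\rm ran}\,\Pi$, and that $T$ differs from $\Pi\Phi$ by an operator of bounded norm and rank at most $n(R)$. Thus $\|T^\dagger T-1\|_{\rm HS}^2\le C[e+n(R)]$.

Prune $T$ by step 2 and append the result to $W_j$. The union $W_{j+1}$ is orthonormal, and its norm (2) at the scale $CR$ is at most 4. By (a) it has range $\ell_{j+1}=\lambda K\ell_j$, for a constant $\lambda\ge1$. The new remainder has rank

$$
m_{j+1}\le C_0(\log K)^d\bigl[\bar n(R)+K^{-2}m_j\bigr].\tag{7}
$$

Since $\alpha<2$, we can now fix $K$ so that

$$C_0(\log K)^d\lambda^\alpha K^{\alpha-2}\le\tfrac12 .$$

Put $C_1=\max\{1,\,2C_0(\log K)^d\lambda^\alpha\}$. By (1), $\bar n(R)\le\lambda^\alpha\bar n(\ell_{j+1})$ and $\bar n(\ell_j)\le(\lambda K)^\alpha\bar n(\ell_{j+1})$. Induction with (7) therefore gives

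$$m_j\le C_1\bar n(\ell_j)\quad\text{for all }j .$$

The right-hand side tends to zero and $m_j$ is an integer. The process thus ends, with a basis of the whole occupied space.

Order the orbitals as they were produced. For $\ell_j\le\xi<\ell_{j+1}$, the set $W_j$ has range $\xi$ and omits $m_j\le C_1(\lambda K)^\alpha\bar n(\xi)$ orbitals. For $\xi<\ell_0$ we may omit all $N=\bar n(\xi)$ of them. Every operation can be done with real functions if $H$ is real. This proves result 1. ∎

## 4 Further basis sets and their limits

**One common range.** We replace the long-ranged orbitals by a constant multiple of the number of states near the Fermi level or still missing. Auxiliary functions keep the new orbitals linearly independent, in the manner of Naimark's dilation of a frame to a basis.

Let $Q$ project onto a set of range $\xi$ in the occupied space which misses $m$ states. Let $F'$ and $F''$ be the filters at scale $\xi$ with $\kappa=\kappa_F+1/\xi$ and $\kappa=\kappa_F+2/\xi$. Put $B'=F'-Q$ and $B''=F''-Q$. These lie between 0 and 1, annihilate ${\rm ran}\,Q$, and satisfy

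$$B''B'=B',\qquad B'=1\text{ on }{\rm ran}(P-Q),\qquad{\rm rank}\,B'\le m+n_+(\xi).$$

In each cube $c$ of a grid of size $\xi$, collect the eigenvectors of $1_cB'^21_c$ with eigenvalue above $\eta^2$. They form an orthonormal set $\Phi$, with projector $Y=\Phi\Phi^\dagger$ and at most $[m+n_+(\xi)]/\eta^2$ members.

In each cube choose equally many orthonormal auxiliary functions, supported in the cube and orthogonal to the eigenvectors of $1_cF''^21_c$ with eigenvalue above $\eta^2$. Counting dimensions shows that they can be taken from the span of the lowest $2\,{\rm Tr}(1_cF'')/\eta^2$ Dirichlet states of the cube. Call this set $U$, with the same labels as $\Phi$.

All blocks of $(1-Y)B'$ and of $F''U$ have norm at most $\eta$. By (b) we can fix $\eta$ so that $\|(1-Y)B'\|\le1/4$ and $\|F''U\|\le1/10$. The latter also bounds $\|QU\|$ and $\|B''U\|$. With $S=\Phi^\dagger B''\Phi$, define

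$$J=B''\Phi+(1-Q)U(1-S).$$

Then $QJ=0$ and $\|J\|_\xi\le C$. Since $\Phi^\dagger B''^2\Phi\ge S^2$,

$$J^\dagger J\ge S^2+(1-S)^2-\tfrac1{100}-\tfrac2{10}\ge\tfrac14 .$$

Using $B''B'=B'$, we find

$$D\equiv B'-J\Phi^\dagger B'=\bigl[1-(1-Q)U\Phi^\dagger\bigr]B''(1-Y)B' .$$

Thus $\|D\|\le1/2$, $\|D\|_\xi\le C$, and $QD=0$.

For $\psi\in{\rm ran}(P-Q)$ the definition of $D$ reads $(1-D)\psi=J\Phi^\dagger\psi$. The span of $J'=(1-D)^{-1}J$ therefore contains ${\rm ran}(P-Q)$ exactly. It is orthogonal to $Q$, and $J'^\dagger J'\ge1/9$. By (a), its Löwdin set has range $C\xi$, and so has the union with the original set. Taking $m\le C\bar n(\xi)$ from result 1 proves result 2. ∎

These orbitals have finite energy. In this basis $H$ reproduces all $N$ occupied levels exactly, and it has no spurious level below $\varepsilon_F$.

**Generation from clusters.** Dividing into clusters is the idea of Yang (1991). Here the filter of the full system removes the error caused by the walls.

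Let $H_D$ be $H$ with Dirichlet conditions on the walls, and let $P_D$ and $n_D$ be its occupied projector and level count. Write $\mathcal N(E)$ and $\mathcal N_D(E)$ for the numbers of levels below $E$. By the min-max principle, $\mathcal N_D\le\mathcal N$.

Put $\chi=\min\{1,\kappa_F\,{\rm dist}(x,\text{walls})\}$ and

$$\Gamma=\sum_{\varepsilon_i<\varepsilon_F}\int\bigl[\varepsilon_F(1-\chi^2)+|\nabla\chi|^2\bigr]|\psi_i|^2\,dx .$$

A given point lies within $1/\kappa_F$ of a wall with probability at most $2d/(\kappa_Fb)$. The mean of $\Gamma$ is therefore at most $4dN\kappa_F/b$. With probability at least $1/2$ we have $\Gamma\le8dN\kappa_F/b$, which we now assume.

For $E\le\varepsilon_F$, use $\sum_{\varepsilon_i<E}|\chi\psi_i\rangle\langle\chi\psi_i|$ as a trial density matrix for $H_D-E$. The identity $\langle\chi\psi_i,H\chi\psi_i\rangle=\varepsilon_i\|\chi\psi_i\|^2+\|\psi_i\nabla\chi\|^2$ gives

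$$\int_0^E(\mathcal N-\mathcal N_D)\,dE'\le\Gamma.\tag{8}$$

At $E=\varepsilon_F$ the left-hand side equals

$${\rm Tr}(H-\varepsilon_F)(P_D-P)=\sum_i|\varepsilon_i-\varepsilon_F|\,\|(P_D-P)\psi_i\|^2 .$$

Levels not counted in $n(\xi)+n_+(\xi)$ have $|\varepsilon_i-\varepsilon_F|\ge\kappa_F/\xi$. Hence

$$\|P_D-P\|_{\rm HS}^2\le n(\xi)+n_+(\xi)+\Gamma\xi/\kappa_F.\tag{9}$$

Next, for $\ell\ge3/\kappa_F$, restrict the non-negative integrand in (8) to the interval from $(\kappa_F-2/\ell)^2$ to $(\kappa_F-1/\ell)^2$. Its length is at least $\kappa_F/\ell$, so $n_D(\ell)\le n(\ell/2)+\Gamma\ell/\kappa_F$. For smaller $\ell$ we have $n_D(\ell)\le N=n(\ell/3)$. In all cases,

$$n_D(\ell)\le n(\ell/3)+\Gamma\ell/\kappa_F .$$

Apply result 1 in each cluster with the exponent $\alpha'=1+\alpha/2$, which lies between $\alpha$ and 2, and keep the sets of range $\xi$. Their supports lie in different clusters, so their union $W_D$ also has range $\xi$. Bounding the supremum in (1) by a dyadic sum, the total number omitted is at most

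$$C\sum_{k\ge0}2^{-k\alpha'}n_D(2^{-k-1}\xi)\le C\bigl[\bar n(\xi)+\Gamma\xi/\kappa_F\bigr].$$

Now form $T=F_\xi W_D$ with the filter of the full system. Its span lies in the occupied space, $\|T\|_\xi\le C$, and

$$\|T^\dagger T-1\|_{\rm HS}\le2\|T-W_D\|_{\rm HS}\le2\,n(\xi)^{1/2}+2\|P_D-P\|_{\rm HS}.$$

Also ${\rm rank}\,P_D\ge N-\|P_D-P\|_{\rm HS}^2$. Pruning by step 2 and using (9) proves result 3. ∎

For a metal, clusters of side $b\sim\kappa_F\xi^2$ retain the optimal order in (3). Beyond the clusters, one needs only wave propagation, power series of localized operators, and diagonalizations within cubes of size $\xi$. The same is true of the completion used for result 2. In this sense the orbitals are generated *a priori*, without solving the eigenvalue problem of the whole system.

**The electron gas.** Let $H=-\Delta$ on the torus, and let $Q$ project onto a set of range $\xi$. Write $Q(k)$ for its diagonal element in the normalized plane wave $k$. Property (c), with $f=e^{iq\cdot x}$, gives

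$$|Q(k+q)-Q(k)|\le C\xi|q| .$$

For $1/\kappa_F\le\xi\le cL$, choose an allowed wave vector $q$ along the first axis, with $c/\xi\le|q|\le\kappa_F$ and $C\xi|q|\le1/2$.

Consider the occupied $k$ for which $k+q$ is empty. Each line of allowed wave vectors parallel to $q$ and within $\kappa_F/2$ of the origin contains $|q|L/2\pi$ of them. There are thus at least $c(\kappa_FL)^{d-1}L/\xi\ge cN/(\kappa_F\xi)$ in all.

If $Q\le P$, then $Q(k+q)=0$, so $Q(k)\le1/2$ for each of these $k$. If $Q\ge P$, then $Q(k)=1$, so $Q(k+q)\ge1/2$. In either case

$$|{\rm Tr}\,Q-N|\ge cN/(\kappa_F\xi).$$

Counting lattice points in a shell gives $\bar n(\xi)+n_+(\xi)\le CN/(\kappa_F\xi)$ for $\alpha=1$. Results 1 and 2 are therefore both sharp up to constants.

The restriction $\beta<1$ is also natural. An occupied orbital of the infinite gas has a Fourier transform that vanishes on an open set, and so it cannot decay exponentially.

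**The Landau level.** Take $d=2$, a uniform field $B=2\pi N/L^2$, and $\varepsilon_F=2B$. For $\xi\ge4/\kappa_F$ we have $P=F_\xi$, so $\|P\|_\xi\le C$. Let $W$ be a set of range $\xi$ in the occupied space, and put $\Pi=P-WW^\dagger$.

We use the winding number of Exel and Loring (1989). For invertible matrices whose group commutator is at a distance less than 1 from the identity, it is

$$\omega(U_1,U_2)=\frac1{2\pi i}{\rm Tr}\log(U_1U_2U_1^{-1}U_2^{-1}).$$

It is an integer, because the commutator has determinant 1. It is therefore constant under continuous deformations, and it is additive under direct sums.

Let $u_j=e^{2\pi ix_j/L}$ and $U_j=Pu_jP$ on ${\rm ran}\,P$. These are non-zero multiples of magnetic translations, obeying $U_1U_2=e^{\pm2\pi i/N}U_2U_1$ (Haldane 1985). Hence $\omega=\pm1$.

By (c), $U_j$ is within $C\xi/L$ of the direct sum of $\Pi u_j\Pi$ and the diagonal unitary with entries $u_j(x_a)$. Also by (c), the matrices $\Pi u_j\Pi$ are unitary, and commute with each other, up to errors $C(\xi/L)^2$. For $\xi\le cL$, linear interpolation to the direct sum therefore preserves $\omega$.

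The diagonal unitaries commute and contribute nothing. Thus

$$1=|\omega(\Pi u_1\Pi,\Pi u_2\Pi)|\le C(\xi/L)^2\,{\rm rank}\,\Pi .$$

Since $N=\kappa_F^2L^2/4\pi$, this completes the proof of result 4. ∎

## 5 Conclusion

An exact occupied-only basis of rapidly decaying orbitals exists for metals, disordered systems, and topological insulators alike. The price of a Fermi surface is a fraction of order $1/(\kappa_F\xi)$ of orbitals with range above $\xi$, or a surplus of the same order if all ranges are to be equal.

The construction need not respect crystal symmetry, its constants have not been optimized, and the endpoint $\alpha=2$ remains open. For the trivial insulators covered by the theorems cited in section 1, those theorems give stronger localization. The cluster method applies at a fixed $\xi$, and we do not claim linear cost for the longest-ranged members of the minimal basis.
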